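\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Piv}{\operatorname{Piv}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

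\title{Worst-case cutoff under monotone censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Peres showed that the lazy random walk on $\{0,1\}^n$, censored to an increasing set of density $a$, mixes in $O(a^{-1}\log(e/a)\,n\log n)$ steps. We prove that, for every increasing set and from every starting point,
\[
 \tmix(\eps)\le\tfrac12n\log n+C_\eps\,a^{-1}n\log(2+K).
\]
Here $K\le n$ measures how long coordinates remain pivotal, and it is at most the size of the largest minterm. For critical planar percolation conditioned on a crossing, the example that motivated Ding and Mossel, we prove that $\tmix(\eps)=\frac12n\log n+O_\eps(n)$. So this walk has cutoff from the worst starting point, with the same location and window as the uncensored walk. The proofs rest on a local bound for the relative entropy created by rejected moves.
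\end{abstract}

\medskip
\noindent\textbf{Keywords.} Mixing times; cutoff; monotone censoring; relative entropy; dynamical percolation.

\medskip
\noindent\textbf{2020 MSC.} Primary 60J10; Secondary 60K35, 82C43.

\section{Main results and setup}\label{sec:setup}

The lazy random walk on $\{0,1\}^n$ has cutoff at time $\frac12n\log n$, with a window of order $n$ \cite{DGM}. We bound the additional time that is needed when the walk is confined to an increasing set. For crossing events in critical percolation, this additional time turns out to be $O(n)$.

Let $\mu$ be the uniform measure on $\{0,1\}^n$. Fix a nonempty set $A$ that is \emph{increasing}, meaning that $y\ge x\in A$ implies $y\in A$. Put $a=\mu(A)$ and $\pi=\mu(\,\cdot\mid A)$. In one step, the censored walk proposes a fair bit at a uniformly chosen coordinate, and rejects the proposal if it would leave $A$. Its kernel $P$ is symmetric, lazy and irreducible. For $0<\eps<1$ set
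\[
 d(t)=\max_{x\in A}\|P^t(x,\cdot)-\pi\|_\TV,
 \qquad \tmix(\eps)=\min\{t:d(t)\le\eps\}.
\]

Ding and Mossel \cite{DM} introduced this walk, asking how long it takes to sample a critical percolation configuration with a left-to-right crossing. They proved $\tmix(1/4)=O(n^3/a^2)$ in general, and asked whether $O(n\log n)$ steps suffice at fixed density. Cohen \cite[p.~36]{Cohen} conjectured the bound $O(a^{-1}n\log n)$. Fei and Ferreira Pinto Jr.\ \cite{FFP} showed that the spectral gap is at least of order $a/n$, which gives $O(n^2/a)$. Another proof is due to Chang, Sun and Yu \cite{CSY}. Oliveira Santos, Tripathi and Youssef \cite{OSTY} proved an optimal logarithmic Sobolev inequality for a random increasing set, and showed that it fails for some dense increasing sets.

The fixed density question was answered by Chen, and the constant was improved by Peres in an appendix to the same paper \cite{CP}:
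\begin{equation}\label{eq:CP}
 \tmix(1/4)\le\frac{13}a\log\frac ea\;n\log(en).
\end{equation}
That paper also gives the lower bound $\frac12n\log n-O_a(n)$. For the crossing event, $a=1/2$, and these results place the coefficient of $n\log n$ between $1/2$ and about $44$.

\begin{question}\label{q:main}
When does the censored walk mix, from its worst starting point, in $(\frac12+o(1))n\log n$ steps? Does it do so for the crossing event?
\end{question}

Positive density is not enough; see Section~\ref{sec:sharp}. Our criterion is in terms of pivotal coordinates. Write $x^{\oplus i}$ for $x$ with coordinate $i$ flipped, and put
\[
 \Piv(x)=\{i:x^{\oplus i}\notin A\}\quad(x\in A),
 \qquad w=\max_{x\in A}|\Piv(x)|.
\]
Thus $w$ is the largest number of ones in a minimal element, or minterm, of $A$. Let $(X_t)_{t\ge0}$ be the continuous time chain with generator $\mathcal L=n(P-I)$, in which each coordinate is updated at rate one. For a time interval $J$, let $q_i(J)$ be the time during which $i$ is pivotal, and define $\kappa$ by
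\begin{equation}\label{eq:kappa}
 q_i(J)=\int_J\one\{i\in\Piv(X_t)\}\,dt,\qquad
 \kappa=\max_{x\in A}\ \max_{0\le k\le\frac12\log n}\
 \frac{e^{2k}}n\,\E_x\sum_{i=1}^nq_i([k,k+1])^2,
\end{equation}
where $k$ is an integer. Clearly $\kappa\le w\le n$.

\begin{theorem}\label{thm:general}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ such that, for every $n\ge1$ and every nonempty increasing $A\subseteq\{0,1\}^n$,
\begin{equation}\label{eq:general}
 \tmix(\eps)\le\frac12n\log n+C_\eps\,\frac na\log(2+K),
 \qquad K=\min\{w,\ (1+\kappa)\log n\}.
\end{equation}
\end{theorem}

Since $K\le n$, this contains Cohen's bound, and hence \eqref{eq:CP} up to the absolute constant. Its main feature is that the first term does not depend on $A$. If $a$ is bounded below and $\kappa\le n^{o(1)}$, then the walk has cutoff at $\frac12n\log n$. This applies whenever the minterms have size $n^{o(1)}$. For the tribes function, for example, the second term is $O(n\log\log n)$.

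A crossing event has minterms of size comparable to $n$, namely paths that fill the domain. Started from such a path, the walk initially has a positive fraction of its coordinates frozen. Our second theorem shows that this delays mixing by only $O(n)$ steps.

Identify the triangular lattice with $\mathbb Z^2$, with neighbors differing by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Let $\Lambda=\{1,\dots,L\}^2$, so that $n=L^2$, and call a site open if its bit is one and closed otherwise. A \emph{rectangle} is a product of two integer intervals. We call $A\subseteq\{0,1\}^\Lambda$ a \emph{crossing event of order $m$} if it is formed by unions and intersections from events $E_1,\dots,E_m$ of the following kind: $E_j$ asks for an open crossing, in a prescribed direction, of a rectangle in $\Lambda$ with both sides at least $L/m$. The example of Ding and Mossel is the case $m=1$.

\begin{theorem}\label{thm:crossing}
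For every $m\ge1$ and $\eps\in(0,1)$ there is a constant $C_{m,\eps}$ such that every crossing event of order $m$ satisfies
\[
 \Bigl|\tmix(\eps)-\frac12n\log n\Bigr|\le C_{m,\eps}\,n .
\]
\end{theorem}

Both the location and the order of the window are optimal, by Proposition~\ref{prop:lower}.

\subsection{Proof outline}

Let $\nu_t$ be the law of $X_t$. We first show that if $t\ge\frac12\log n$ and $\nu_t$ has relative entropy $D$ with respect to $\mu$, then the chain mixes within a further time $O(a^{-1}\log(2+D))$. As in \cite{CP}, the argument decomposes a density into levels and uses an occupation estimate.

The uncensored chain has relative entropy at most $ne^{-2t}$ at time $t$. We show that censoring adds to this a weighted sum of the \emph{squares} $q_i(J)^2$. The reason is that a rejected proposal leaves no trace in the trajectory, so it can be resampled. This gives Theorem~\ref{thm:general}.

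The same estimate holds inside any set of coordinates, conditionally on all proposals outside it. For percolation we apply it, at time $k$, to squares of side $e^k$. Arm estimates give a converse bound, for $\sum_iq_i^2$ in terms of the local entropy. This converse gains a polynomial factor, because a square contains no pivotal site while an open circuit surrounds it. Together the two bounds keep the entropy below $Cne^{-2t}$ until time $(1-\beta)\log L$. For the remaining time we prove a restricted entropy inequality with the asymptotically sharp constant.

\subsection{Notation}

All logarithms are natural, and $D(\cdot\|\cdot)$ denotes relative entropy. With sums taken over the edges of the cube that have both ends in $A$, put
\begin{align*}
 \cE(f,g)&=\frac1{2|A|}\sum_{\{x,y\}}(f(x)-f(y))(g(x)-g(y)),\\
 I(\nu)&=\frac12\sum_{\{x,y\}}(\nu(x)-\nu(y))\log\frac{\nu(x)}{\nu(y)}.
\end{align*}
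Then $\cE$ is the Dirichlet form of $\mathcal L$ and $I(u\pi)=\cE(u,\log u)$. We have $D(\nu_t\|\mu)=D(\nu_t\|\pi)+\log(1/a)$, and the time derivative of this quantity is $-I(\nu_t)\le0$. The mixing time of $(X_t)$ is $\Tmix(\eps)$. We write $H_t$ for the uncensored semigroup, on any set of coordinates, and $\mu_s(x,y)=\mu(x)H_s(x,y)$. The starting point $X_0\in A$ is fixed, and all estimates are uniform in it. Constants $c,C>0$ may change from line to line.

Section~\ref{sec:prelim} collects the known results that we use. Sections~\ref{sec:entropy} and~\ref{sec:cost} treat general increasing sets, and Section~\ref{sec:perc} contains the percolation estimates. Section~\ref{sec:proof} proves the upper bounds and Section~\ref{sec:sharp} the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{The coupling and two functional inequalities}

Give each coordinate two independent Poisson processes of rate $1/2$, one proposing the bit $0$ and one proposing the bit $1$. The chain $X$ accepts every proposal except a $0$ at a coordinate in $\Piv(X_{t-})$. Let $Y$ start from the all-zero configuration and accept every proposal. Then
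\begin{equation}\label{eq:dom}
 X_t\ge Y_t\qquad\text{for all }t,
\end{equation}
and the coordinates of $Y_t$ are independent, with mean $(1-e^{-t})/2$.

\begin{theorem}[Fei--Ferreira Pinto Jr.\ {\cite[Theorem~1.6]{FFP}}]\label{thm:FFP}
For every nonempty increasing set $A$ and every $f:A\to\mathbb R$, we have $\Var_\pi(f)\le\frac2a\cE(f,f)$.
\end{theorem}

Let $\nu=u\pi$ be a probability measure and let $M>1$. The function $u\one_{\{u\le M\}}$ has variance at most $M$, and $\pi(u\log_+u)\le D(\nu\|\pi)+1$. Hence
\begin{equation}\label{eq:finish}
 \|\nu e^{t\mathcal L}-\pi\|_\TV\le\nu(u>M)+\sqrt M\,e^{-at/2},
 \qquad \nu(u>M)\le\frac{D(\nu\|\pi)+1}{\log M}.
\end{equation}
We also use the Bonami--Beckner inequality $\|H_sf\|_{2,\mu}\le\|f\|_{1+e^{-2s},\mu}$ \cite{Beckner,Bonami}.

\subsection{From continuous to discrete time}

Comparisons of the following kind appear in \cite{CSC}. We include a short proof.

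\begin{lemma}\label{lem:discrete}
For every $\eps$ there are $\eps'>0$ and $C$, depending only on $\eps$, such that $\tmix(\eps)\le nT+C(1+\sqrt{nT})$, where $T=\Tmix(\eps')$.
\end{lemma}

\begin{proof}
The matrix $P'=2P-I$ is stochastic and preserves $\pi$. The kernel $P^j$ makes $\mathrm{Bin}(j,1/2)$ steps of $P'$, and $e^{t\mathcal L}$ makes $\mathrm{Poi}(nt/2)$ steps. By Wiener's Tauberian theorem, the $N(0,1/2)$ density is within $\eps/4$ in $L^1$ of a finite real combination $\sum_lc_lN(b_l,1)$. Put $B=\max_l|b_l|$ and $j=\lceil2\lambda+2B\sqrt\lambda\rceil$. By the local limit theorem, for $\lambda\ge\lambda_0(\eps)$ the law $\mathrm{Bin}(j,1/2)$ is within $\eps/2$ in $\ell^1$ of
\[
 \sum_lc_l\,\Law\bigl(\mathrm{Poi}(\lambda)+\lfloor(B+b_l)\sqrt\lambda\rfloor\bigr).
\]
Take $\lambda=\max\{nT/2,\lambda_0\}$. Extra steps of $P'$ cannot increase the distance to $\pi$, so $d(j)\le\eps/2+\eps'\sum_l|c_l|$. This is at most $\eps$ if $\eps'$ is small.
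\end{proof}

\subsection{Critical percolation}

Distances in $\mathbb Z^2$ are in the supremum norm. Let $S$ be a random set containing each site independently with probability $\theta$; we say that $S$ has density $\theta$. Let $\mu^{S,x}$ be the uniform law on the configurations that agree with $x$ off $S$. For an event $E$ and an independent $x\sim\mu$, put
\[
 \Cov_\theta(E)=\Var\bigl(\mu^{S,x}(E)\bigr)
 =\sum_{J\ne\varnothing}(1-\theta)^{|J|}\,\widehat{\one_E}(J)^2 .
\]
This is the covariance of $\one_E$ before and after $S$ is resampled. We use the following results. In them $1\le r_1\le r_2\le R$, and $o(1)$ refers to $R\to\infty$, uniformly in the other variables.

\begin{itemize}
\item[(P1)] \emph{RSW estimates} (see \cite{Nolin}). Crossing probabilities of rectangles with bounded aspect ratio are bounded below. For some $\alpha\in(0,1)$, a closed path joins a neighbor of a given site to distance $r$ with probability at most $Cr^{-\alpha}$.
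\item[(P2)] \emph{Arm exponents} \cite{Nolin,SW}. Four arms of alternating colors cross an annulus with radii $r_1,r_2$ with probability at most $R^{o(1)}(r_1/r_2)^{5/4}$. For three alternating arms in a half-plane, the bound is $R^{o(1)}(r_1/r_2)^2$.
\item[(P3)] \emph{Four arms at two times} (Tassion--Vanneuville \cite[Theorem~1.3]{TV}, combined with \cite{SW}). Let $0<s\le1$ and $r_1\ge s^{-4/3}$. Under $\mu_s$, both configurations have four alternating arms across the annulus with probability at most $R^{o(1)}(r_1/r_2)^{5/2}$.
\item[(P4)] \emph{Sharp noise sensitivity} (Garban--Pete--Schramm \cite[Corollary~1.2 and its version for quads]{GPS}). Let $E$ be the crossing event of a rectangle of fixed shape and size $r$. If $\theta\ge r^{-3/4+\eta}$ for a fixed $\eta>0$, then $\Cov_\theta(E)\to0$ as $r\to\infty$.
\item[(P5)] \emph{Revealment} (Schramm--Steif \cite[Theorem~1.8]{SS}). If a randomized algorithm determines $E$ and reveals each site with probability at most $\delta$, then $\sum_{|J|=j}\widehat{\one_E}(J)^2\le\delta j$ for $j\ge1$. Hence $\Cov_\theta(E)\le\delta/\theta^2$.
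\end{itemize}

\section{From entropy to mixing}\label{sec:entropy}

The first lemma bounds the entropy that can be lost by moving mass downward within $A$. Its proof is the convexity of entropy along zero temperature Schr\"odinger bridges, due to L\'eonard \cite{Leonard} and Samson \cite{Samson}; see also \cite{GRST}. We need only add that a bridge between ordered measures on $A$ stays in $A$.

\begin{lemma}\label{lem:bridge}
Let $v>0$ and $v'\ge0$ be functions on $A$. Suppose that $v\pi$ and $v'\pi$ are the first and second marginals of a measure on $\{(x,y)\in A^2:x\ge y\}$. Then
\[
 \pi(v\log v)-\pi(v'\log v')\le2\,\cE(v,\log v).
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may assume that the coupling is a probability measure charging every pair $x\ge y$ in $A^2$. The ordered coupling of largest entropy with the same marginals then charges every such pair. By Lagrange multipliers it equals $F(x)G(y)\one_{\{x\ge y\}}$, with $F,G>0$ on $A$. Extend $F$ and $G$ by zero.

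Let $\mathsf B_i(x,y)=\one\{x_i=1,\ y=x^{\oplus i}\}$ and $\mathsf B=\sum_i\mathsf B_i$. These matrices commute, and $e^{\mathsf B}(x,y)=\one_{\{x\ge y\}}$. For $0\le t\le1$ put $F_t=Fe^{t\mathsf B}$ and $G_t=e^{(1-t)\mathsf B}G$. Both are positive on $A$. Since $A$ is increasing, $G_t$ and $\mathsf B_iG_t$ vanish off $A$. Hence
\[
 \Prob(Z_s=x,\ Z_t=y)=F_s(x)\,e^{(t-s)\mathsf B}(x,y)\,G_t(y),\qquad s\le t,
\]
defines a Markov process in $A$. Its laws $\gamma_t=F_tG_t$ go from $v\pi$ to $v'\pi$. It lowers coordinate $i$ at rate $g_i=\mathsf B_iG_t/G_t$. Put also $f_i=F_t\mathsf B_i/F_t$. Since $\mathsf B_i$ commutes with $\mathsf B$, the process $g_i(t,Z_t)$ is a martingale and $f_i(t,Z_t)$ is a reverse martingale.

Let $\mathcal S(t)=\sum_x\gamma_t(x)\log\gamma_t(x)$. The flow from $x$ to $y=x^{\oplus i}<x$ is $\gamma_t(x)g_i(x)=\gamma_t(y)f_i(y)$, so
\[
 \mathcal S'(t)=\sum_i\E\bigl[g_i\log g_i-f_i\log f_i\bigr].
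\]
By Jensen's inequality, $\E[f_i\log f_i]$ is nonincreasing in $t$. By convexity, every jump of the martingale $g_i$ contributes a nonnegative amount to the derivative of $\E[g_i\log g_i]$. The jump of coordinate $i$ has rate $g_i$ and sends $g_i$ to zero, so it contributes $\E g_i^2$. Therefore
\[
 \mathcal S''(t)\ge\sum_i\E g_i(t,Z_t)^2\ge\sum_i\E g_i(0,Z_0)^2 .
\]
For an edge $x>y$ in $A$, write $z=\log(v(x)/v(y))$ and $g=G_0(y)/G_0(x)$. Then $0\le g\le1$, because $G_0$ is increasing. Taylor's formula and the elementary bound $gz-g^2/2\le z(1-e^{-z})$ give
\[
 \mathcal S(0)-\mathcal S(1)\le\sum_{\text{edges }x>y}\gamma_0(x)\Bigl(gz-\frac{g^2}2\Bigr)\le2\,\cE(v,\log v).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:finish}
Let $t_0>\frac12\log n$ and $D_0=D(\nu_{t_0}\|\mu)$. Then $\|\nu_t-\pi\|_\TV\le\eps$ for all $t\ge t_0+C_\eps a^{-1}\log(2+D_0)$.
\end{proposition}

\begin{proof}
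Put $\ell=\log(2+D_0)$ and $u_t=d\nu_t/d\pi$. Let $\rho_t$ be the density of $Y_t$ with respect to $\mu$. For $t\ge t_0$,
\[
 \|\rho_t-1\|_{2,\mu}^2=(1+e^{-2t})^n-1\le2e^{-2(t-t_0)}.
\]
Hence $\|\rho_t\|_{2,\mu}\le2$ and $\int_{t_0}^\infty\Prob(\rho_t(Y_t)>2)\,dt\le2$.

\emph{One level.} For $N\ge4$, let $p_N(t)$ be the probability of the event
\[
 \{e^N<u_t(X_t)\le e^{2N},\ \ Y_t\in A,\ \ \rho_t(Y_t)\le2\}.
\]
Let $\xi\pi$ and $\zeta\pi$ be the laws of $X_t$ and $Y_t$ restricted to this event, so that $\xi\le u_t$ and $\zeta\le2a$. By \eqref{eq:dom}, Lemma~\ref{lem:bridge} applies to
\[
 v=1+\min\{u_t,e^{2N}\},\qquad v'=v-\xi/2+\zeta/2 .
\]
We have $v'\ge e^N/2$ where $\xi>0$. Everywhere, $\log v'\le\log(u_t+2)\le N/2+e^{-N/2}(u_t+2)$. Convexity of $z\log z$ now gives
\[
 4\cE(v,\log v)\ge\pi\bigl((\xi-\zeta)\log v'\bigr)\ge\frac N4\,p_N(t)-6ae^{-N/2}.
\]
Let $\Phi(z)=\int_0^z\log(1+\min\{y,e^{2N}\})\,dy$. Since $v$ is a nondecreasing $1$-Lipschitz function of $u_t$,
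\[
 \cE(v,\log v)\le\cE(u_t,\log v)=-\frac d{dt}\pi(\Phi(u_t)).
\]
Also $\Phi\ge0$ and $\pi(\Phi(u_{t_0}))\le\min\{2N,D_0\}+2$. Integrate in time and sum over $N=2^jN_0$, $j\ge0$. For all $N_0\ge4$ and $T>0$ we obtain
\begin{equation}\label{eq:levels}
 \int_{t_0}^{t_0+2T}\Prob\bigl(u_t(X_t)>e^{N_0},\ Y_t\in A\bigr)\,dt\le C\ell+CaTe^{-N_0/2}.
\end{equation}

\emph{Occupation.} Let $\eta=\eps/5$ and $\tau=\inf\{t\ge t_0:u_t(X_t)\le e^{N_0}\}$. Since $D_0\ge\log(1/a)$, hypercontractivity gives $\|H_s\one_A\|_{2,\mu}\le a\exp(D_0e^{-2s})$. So $\|H_s\one_A-a\|_{2,\mu}\le\eta a$ for $s=\ell+C_\eps$. By the Markov property, for $t\ge t_0$,
\[
 \Prob(\tau>t+s,\ Y_{t+s}\in A)\ge a\,\Prob(\tau>t)-2\eta a-\Prob(t<\tau\le t+s).
\]
Integrate over $[t_0,t_1]$, where $t_1=t_0+T$ and $T\ge s$, and use \eqref{eq:levels}:
\[
 \Prob(\tau>t_1)\le2\eta+\frac{s+C\ell}{aT}+Ce^{-N_0/2}.
\]
This is at most $3\eta$ for suitable $N_0=N_0(\eps)$ and $T=C_\eps\ell/a$.

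Finally, $1/u_t(X_t)$ is a reverse martingale, since $\pi$ is stationary. Doob's inequality gives $\Prob(\tau\le t_1\mid X_{t_1})\le e^{N_0}/u_{t_1}(X_{t_1})$. Hence $\nu_{t_1}(u_{t_1}>e^{N_0}/\eta)\le4\eta$, and \eqref{eq:finish} completes the proof.
\end{proof}

\section{The entropy cost of censoring}\label{sec:cost}

Fix a set $W$ of coordinates, and write $X^W$ for the restriction of $X$ to $W$. Let $\cF^W_t$ be generated by the proposals in $W$ up to time $t$, together with the proposals outside $W$ at \emph{all} times. Put
\[
 \Pi_W(J)=\sum_{i\in W}q_i(J),\qquad Q_W(J)=\sum_{i\in W}q_i(J)^2 .
\]
The next lemma compares censored and free evolution over one interval. As in Wang's Harnack inequality \cite{Wang}, we allow a change of exponent.

\begin{lemma}\label{lem:step}
Let $J=[r,r']$ have length at most one, and let $g>0$ be a function on $\{0,1\}^W$. Then
\begin{equation}\label{eq:step0}
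 \E[\log g(X^W_{r'})\mid\cF^W_r]\le\log H_{|J|}g(X^W_r)+\tfrac12\E[\Pi_W(J)\mid\cF^W_r].
\end{equation}
Moreover, for $s>0$, $\lambda>1$ and $p=\lambda/(\lambda-1)$,
\begin{equation}\label{eq:step}
 \E[\log H_sg(X^W_{r'})\mid\cF^W_r]\le\frac1p\log H_{s+|J|}(g^p)(X^W_r)
 +\frac{\lambda\,\E[Q_W(J)\mid\cF^W_r]}{e^{2s}-1}.
\end{equation}
\end{lemma}

\begin{proof}
Give each $i\in W$ an independent auxiliary Poisson process of rate $1/2$. Start a process $Z$ from $Z_r=X^W_r$. It accepts the proposals accepted by $X$. In addition, it sets coordinate $i$ to zero at each auxiliary point $t$ for which $i\in\Piv(X_{t-})$. Pivotality is predictable, so the proposal processes driving $Z$ have intensity $1/2$, and they have no common jumps. By Watanabe's characterization (see \cite{Bremaud}), they are independent Poisson processes, independent of $\cF^W_r$. Thus $Z_{r'}$ has conditional law $H_{|J|}(X^W_r,\cdot)$.

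Now condition on all the original proposals. The coordinates of $Z_{r'}$ become independent. Coordinate $i$ differs from $X_{r'}(i)$ only if an auxiliary point falls at a pivotal time after the last accepted proposal at $i$. In that case $X_{r'}(i)=1$. The probability $\eta_i$ of a difference satisfies
\[
 \eta_i\le1-e^{-q_i(J)/2}\le q_i(J)/2\le1/2 .
\]
In particular, the conditional mean of $g(Z_{r'})$ is at least $g(X^W_{r'})e^{-\Pi_W(J)/2}$. Taking logarithms and applying Jensen's inequality proves \eqref{eq:step0}.

Under the same conditioning, let $\gamma=H_s(X^W_{r'},\cdot)$, and let $\gamma'$ be the mean of $H_s(Z_{r'},\cdot)$. Both are product measures. Write $\rho=e^{-s}$. Where the factors differ, $\gamma_i(1)=(1+\rho)/2$ and $\gamma'_i(1)=\gamma_i(1)-\rho\eta_i\ge1/2$. Under $\gamma_i'$, the variable $\chi_i=\gamma_i/\gamma'_i-1$ has mean zero and
\[
 \Var(\chi_i)=\frac{\rho^2\eta_i^2}{\gamma'_i(0)\gamma'_i(1)}\le\frac{4\rho^2\eta_i^2}{1-\rho}\le\frac{2q_i(J)^2}{e^{2s}-1}.
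\]
Its larger value is at least as likely as its smaller value, so a positive exponential tilt reduces its variance. Therefore
\[
 \gamma_i'\bigl((1+\chi_i)^\lambda\bigr)\le\gamma_i'\bigl(e^{\lambda\chi_i}\bigr)\le e^{\lambda^2\Var(\chi_i)/2}.
\]
H\"older's inequality gives $\log\gamma(g)\le\frac1p\log\gamma'(g^p)+\lambda Q_W(J)/(e^{2s}-1)$. Average given $\cF^W_r$ and apply Jensen's inequality again.
\end{proof}

\begin{lemma}\label{lem:chain}
Partition $[r,t]$ into intervals $J_0,J_1,\dots$ of length at most one, listed from right to left. Let $s_j$ be the distance from $J_j$ to $t$. Given $\lambda_j>0$ with $\sum_{j\ge1}\lambda_j^{-1}\le1/2$, put
\[
 \Gamma=\frac12\Pi_W(J_0)+\sum_{j\ge1}\frac{\lambda_jQ_W(J_j)}{e^{2s_j}-1}.
\]
Then
\begin{equation}\label{eq:chain1}
 D\bigl(\Law(X^W_t\mid\cF^W_r)\,\|\,H_{t-r}(X^W_r,\cdot)\bigr)\le2\,\E[\Gamma\mid\cF^W_r].
\end{equation}
If $r=0$, then also
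\begin{equation}\label{eq:chain2}
 D\bigl(\Law(X^W_t\mid\cF^W_0)\,\|\,\mu\bigr)\le|W|e^{-2t}+4\,\E[\Gamma\mid\cF^W_0].
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:step0} on $J_0$, and then \eqref{eq:step} on $J_1,J_2,\dots$ in turn. The product of the exponents is $\prod_j(1-1/\lambda_j)^{-1}\le2$. By monotonicity of $L^p$ norms,
\[
 \E[\log g(X^W_t)\mid\cF^W_r]\le\tfrac12\log H_{t-r}(g^2)(X^W_r)+\E[\Gamma\mid\cF^W_r].
\]
By continuity in $g$, this holds almost surely for all $g>0$ at once. Letting $g^2$ tend to the density in \eqref{eq:chain1} proves that inequality. By Cauchy--Schwarz,
\[
 H_t(g^2)\le\mu(g^4)^{1/2}(1+e^{-2t})^{|W|/2}.
\]
Letting $g^4$ tend to the density in \eqref{eq:chain2} proves the second inequality.
\end{proof}

We next average over the final time. Call a set $\cT$ of times \emph{$(\delta,\sigma)$-sparse} if $|\cT\cap J|\le\delta|J|$ for every interval $J$ of length at least $\sigma$. Write $\Pi_{W,j}$ and $Q_{W,j}$ for the values on $[j,j+1]$, taken to be zero when $j<0$. We omit $W$ when it consists of all coordinates.

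\begin{proposition}\label{prop:cost}
Let $k\ge0$ be an integer and let $\sigma\in[e^{-2k-3},1]$ be a power of two. Put
\[
 \Xi_{W,k}=\sigma(\Pi_{W,k-1}+\Pi_{W,k})+\sum_{j=0}^k(j+1)^2e^{-2(k-j)}Q_{W,j}.
\]
There is an $\cF^W_0$-measurable function $\cC\ge0$ on $[k,k+1]$ with the following properties. For $k\le r\le t\le k+1$,
\begin{equation}\label{eq:pair}
 D\bigl(\Law(X^W_r,X^W_t\mid\cF^W_0)\,\|\,\mu_{t-r}\bigr)\le|W|e^{-2k}+4\cC(r)+2\cC(t).
\end{equation}
For every $\cF^W_0$-measurable set $\cT\subseteq[k,k+1]$, on the event that $\cT$ is $(\delta,\sigma)$-sparse,
\begin{equation}\label{eq:sparse}
 \int_\cT\cC(t)\,dt\le C\delta\,\E[\Xi_{W,k}\mid\cF^W_0].
\end{equation}
In particular,
\begin{equation}\label{eq:global}
 D(\nu_{k+1}\|\mu)\le ne^{-2k}+C\,\E\,\Xi_k .
\end{equation}
\end{proposition}

\begin{proof}
Cut $[0,t]$ at the points $t-s$ with $s\in\{\sigma,2\sigma,4\sigma,\dots,1\}\cup\{2,3,\dots\}$. Let $J(t,s)$ be the piece with right endpoint $t-s$. Give it the weight $\lambda=4\log_2(1/\sigma)$ if $s<1$, and $\lambda=4(k+2-s)^2$ if $s\in\{1,\dots,k\}$. The reciprocals of the weights sum to at most $1/2$. Let $\Gamma(t)$ be the resulting cost, and put $\cC(t)=\E[\Gamma(t)\mid\cF^W_0]$.

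Restricting the partition to $[r,t]$ does not increase the cost. So \eqref{eq:pair} follows from \eqref{eq:chain1} and \eqref{eq:chain2}, by the chain rule and the convexity of relative entropy.

Suppose that $\cT$ is sparse. Then $\int_\cT\Pi_W(J_0)\,dt\le\delta\sigma(\Pi_{W,k-1}+\Pi_{W,k})$. For $s<1$, write $Q_W(J(t,s))$ as a double integral over pairs of times. A given pair lies in $J(t,s)$ only for $t$ in an interval of length $s$. Hence
\[
 \int_\cT\frac{Q_W(J(t,s))}{e^{2s}-1}\,dt\le\delta\,(Q_{W,k-1}+Q_{W,k}).
\]
The weights of these pieces sum to at most $C(k+1)^2$. For integer $s$, use $|\cT|\le\delta$ and $Q_W(J(t,s))\le2Q_{W,k-s-1}+2Q_{W,k-s}$. Adding these bounds proves \eqref{eq:sparse}.

For \eqref{eq:global}, take all coordinates, $r=t$, $\cT=[k,k+1]$ and $\delta=1$, and recall that $D(\nu_t\|\mu)$ is nonincreasing.
\end{proof}

\section{Closed arms and repeated pivotals}\label{sec:perc}

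From now on, constants in statements about crossing events may depend on the order $m$. We attach proposals to all sites of $\mathbb Z^2$, so that $Y$ is defined on the whole lattice. Random sets $S$ are independent of the proposals.

\subsection{Closed arms}

We use a standard exploration. To decide whether a rectangle has an open horizontal crossing, reveal a uniformly chosen row. Then keep revealing the neighbors, within the rectangle, of revealed closed sites. This determines the event, because the crossing fails exactly when there is a closed vertical crossing. Vertical crossings are treated symmetrically. Whether a site is revealed does not depend on its own bit.

Let $E$ be the crossing event of a rectangle whose sides are comparable to $r$. By (P1), under $\mu$ each site is revealed with probability at most $Cr^{-\alpha}$. Compare the records of the exploration under $\mu$ and under the law of $Y_t$, as in \cite{DewanMuirhead}. For $t\ge1$, the chain rule bounds their relative entropy by $Ce^{-2t}r^{2-\alpha}$. Pinsker's inequality then gives $\mu(E)-\Prob(Y_t\in E)\le Ce^{-t}r^{1-\alpha/2}$. Coupling $Y_t$ below a sample from $\mu$, we deduce
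\begin{equation}\label{eq:quenched}
 \E\bigl|\mu^{S,Y_t}(E)-\mu(E)\bigr|\le Ce^{-t}r^{1-\alpha/2}+\Cov_\theta(E)^{1/2}.
\end{equation}

Fix $b\in(0,\alpha/8]$. Let $\mathcal A_R(z)$ be the event that a closed path crosses the annulus around $z$ with radii $R^{1+b}$ and $R^{1+2b}$.

\begin{lemma}\label{lem:arms}
There is $c=c(b)>0$ such that the following hold for every fixed $M$, uniformly in the remaining parameters.
\begin{itemize}
\item[(i)] If $t\ge\log R-2$ and $\theta\ge\frac12R^{-3/4-b/2}$, then $\mu^{S,Y_t}(\mathcal A_R(z))\le R^{-c}$ with probability $1-O(R^{-M})$.
\item[(ii)] If $k\ge\log R-1$ and $\sigma\in[\frac12R^{-3/4},1]$, then $\{t\in[k,k+1]:Y_t\in\mathcal A_R(z)\}$ is $(R^{-c},\sigma)$-sparse with probability $1-O(R^{-M})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The annulus contains $j\ge c\log R$ disjoint annuli with radii $r$ and $3r$. Each of them contains an open circuit as soon as four rectangles are crossed the long way. For these rectangles the right side of \eqref{eq:quenched} tends to zero. Indeed, the first term is $O(R^{2b-\alpha/2})$, and (P4) applies because $(3/4+b/2)/(1+b)<3/4$.

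By (P1) and Harris's inequality, there is $c_1>0$ such that each circuit has $\mu^{S,Y_t}$-probability at least $c_1$, outside an event of probability $o(1)$. These exceptional events are independent. At least half of them occur with probability at most $2^jo(1)^{j/2}=O(R^{-M})$. Otherwise $\mu^{S,Y_t}(\mathcal A_R(z))\le(1-c_1)^{j/2}$.

(ii) Let $\chi(t)=\one\{Y_t\in\mathcal A_R(z)\}$ and $s=R^{-3/4-b/2}$. The configuration $Y_t$ is obtained from $Y_{t-s}$ by resampling a set of density $1-e^{-s}\ge s/2$. By (i), the conditional mean of $\chi(t)$ given the proposals up to time $t-s$ is at most $R^{-c}$ plus an error of mean $O(R^{-M})$. Hence, for fixed $j$ and $k\le t_1<\dots<t_j$,
\[
 \E\prod_{l=1}^j\chi(t_l)\le\prod_{l=2}^j\bigl(R^{-c}+\one\{t_l-t_{l-1}<s\}\bigr)+O(R^{-M}).
\]
So the average of $\chi$ over an interval of length $\sigma$ has $j$th moment at most
\[
 j!\,(R^{-c}+2R^{-b/2})^{j-1}+O(R^{-M}).
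\]
Take $j$ and $M$ large, and apply Markov's inequality on each interval of a grid of mesh $\sigma$. Every interval $J$ with $|J|\ge\sigma$ is covered by grid intervals of total length at most $3|J|$. This proves (ii) after decreasing $c$.
\end{proof}

Let $\mathcal B_i$ be the event that a closed path in $\Lambda$ joins a neighbor of $i$ to distance $\sqrt L$ from $i$.

\begin{lemma}\label{lem:good}
There are $c_0\in(0,1/8)$ and $a_0=a_0(m)>0$ such that the following holds for large $L$. Let $A$ be a crossing event of order $m$, let $t\ge(1-c_0)\log L$, and let $\theta\ge L^{-c_0}$. Then, with probability at least $1-L^{-c_0}$, the configuration $x=X_t$ satisfies
\begin{equation}\label{eq:good}
 \mu^{S,x}(A)\ge a_0,\qquad\max_{i\in\Lambda}\mu^{S,x}(\mathcal B_i)\le L^{-c_0}.
\end{equation}
\end{lemma}

\begin{proof}
Both conditions are increasing in $x$, so by \eqref{eq:dom} it suffices to treat $Y_t$. The second follows, for small $c_0$, from a union bound and Lemma~\ref{lem:arms}(i) with $R=L^{1/4}$ and $b=\alpha/8$. For each $E_j$, the right side of \eqref{eq:quenched} is $O(L^{c_0-\alpha/2})$ by (P5). If $c_0\le\alpha/5$, then with probability $1-o(L^{-c_0})$ we have $\mu^{S,Y_t}(E_j)\ge\mu(E_j)/2$ for all $j$. Since $A\supseteq\bigcap_jE_j$, Harris's inequality and (P1) give the first condition.
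\end{proof}

\subsection{Sites that are pivotal twice}

Let $R$ be a power of two. Let $E$ be a crossing event of a rectangle $U\subseteq\Lambda$ with both sides at least $10R$. A site is pivotal for $E$ if flipping it changes $\one_E$. Such a site has four arms of alternating colors, one to each side of $U$.

For a dyadic square $B$, let $B^+$ be the concentric square three times as large. Call $i\in B\cap U$ \emph{$B$-pivotal} in $\omega$ if $i$ is pivotal for $E$ in some configuration that agrees with $\omega$ on $B^+\cap U$. Let $N_B(\omega,\omega')$ be the number of sites that are $B$-pivotal in both $\omega$ and $\omega'$. Note that $N_B$ is at most the sum of $N_{B'}$ over the four children $B'$ of $B$. For $0\le s\le1$, put $M_s=\min\{R^{3/4},1/s\}$.

\begin{proposition}\label{prop:overlap}
For every $\eta>0$ the following holds for all large $R$. Let $V$ be a dyadic square of side $R$, let $s\in[0,1]$, and let $\nu$ be any law on pairs of configurations on $V^+\cap\Lambda$. Then
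\[
 \nu(N_V)\le R^\eta M_s\bigl(1+D(\nu\|\mu_s)\bigr).
\]
\end{proposition}

\begin{proof}
We first show that, for each fixed $j$ and every dyadic square $B\subseteq V$,
\begin{equation}\label{eq:moments}
 \mu_s(N_B^j)\le R^{o(1)}M_s^j .
\end{equation}
Let $r$ be the side of $B$. Put $\psi(\rho)=\rho^{-2}\min\{\rho^{3/4},1/s\}$ for $\rho\ge1$. This function decreases from $\psi(1)=1$, and $\psi(r_2)/\psi(r_1)\ge(r_1/r_2)^2$ for $r_1\le r_2$. Let $c(i)$ be one plus the distance from $i$ to the nearest corner of $U$.

Suppose that $i$ is counted by $N_B$ and that $1\le r_1\le r_2\le\min\{r,c(i)\}$. We claim that this forces an event depending only on the annulus $\{r_1<|\cdot-i|\le r_2\}$, whose probability is at most
\begin{equation}\label{eq:annulus}
 R^{o(1)}\,\psi(r_2)/\psi(r_1).
\end{equation}
Let $d$ be the distance from $i$ to the nearest side of $U$, and split the annulus at the radii $d$ and $s^{-4/3}$. Below radius $d$, both configurations have four alternating arms. There we use (P2) below $s^{-4/3}$ and (P3) above it. Above radius $d$, the arms to the other three sides cross a half-annulus centered at the projection of $i$ on the nearest side, with radii $3\max\{r_1,d\}$ and $r_2/3$. There we use the half-plane bound in (P2). The pieces are disjoint, and ranges of radii with bounded ratio can be omitted at the cost of a constant. This proves \eqref{eq:annulus}.

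Now take distinct sites $i_1,\dots,i_j\in B\cap U$, and put
\[
 d_l=\min\Bigl\{r,\ c(i_l),\ \min_{l'<l}|i_l-i_{l'}|\Bigr\}.
\]
List the number $1$, the $d_l$ and all pairwise distances as $1=\rho_0<\rho_1<\cdots$. For every $l$ and $h$ with $6\rho_h<\rho_{h+1}\le d_l$, take the annulus around $i_l$ with radii $2\rho_h$ and $\rho_{h+1}/3$. These annuli are disjoint. Two with the same $h$ have centers at least $\rho_{h+1}$ apart. An annulus with index below $h$ has outer radius at most $\rho_h/3$, and its center is either within $\rho_h$ of $i_l$ or at least $\rho_{h+1}$ away. Their number is bounded in terms of $j$. By independence and \eqref{eq:annulus}, all $j$ sites are counted with probability at most $R^{o(1)}\prod_l\psi(d_l)$.

Given the earlier sites, the sum of $\psi(d_l)$ over $i_l\in B\cap U$ is at most
\[
 r^2\psi(r)+C(j+4)\sum_{\rho=1}^r\rho\,\psi(\rho)\le C_jM_s\log(2R).
\]
Summing over $i_j,\dots,i_1$ in turn bounds the factorial moments of $N_B$. Since $M_s\ge1$, this proves \eqref{eq:moments}.

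Call $B$ \emph{heavy} if $N_B>R^{\eta/2}M_s$. Single sites are never heavy. Decomposing $V$ into its maximal dyadic subsquares that are not heavy gives
\[
 N_V\le R^{\eta/2}M_s\bigl(1+4\,\#\{\text{heavy }B\subseteq V\}\bigr).
\]
By \eqref{eq:moments} with $j$ large, each square is heavy with $\mu_s$-probability at most $R^{-2}$. The squares of a given size split into nine classes, within each of which the sets $B^+$ are disjoint. Under $\mu_s$, the number $\Sigma$ of heavy squares in one class is a sum of independent indicators, with mean at most one. The entropy inequality gives
\[
 \nu(\Sigma)\le D(\nu\|\mu_s)+\log\mu_s(e^\Sigma)\le D(\nu\|\mu_s)+2 .
\]
Summing over the $O(\log R)$ classes completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{General increasing sets}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k=\lfloor\frac12\log n\rfloor$ and $D_0=D(\nu_{k+1}\|\mu)$. Apply \eqref{eq:global} with $\sigma\in(\frac1{2n},\frac1n]$. By \eqref{eq:kappa}, $\E Q_j\le\kappa ne^{-2j}$ for $j\le k$. Hence $D_0\le C(1+\kappa)(k+1)^3$.

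We may also apply \eqref{eq:chain2} with unit intervals and $\lambda_j=4j^2$. On a unit interval, $Q(J)\le\Pi(J)\le w$. Hence $D_0\le1+Cw$.

Together these bounds give $\log(2+D_0)\le C\log(2+K)$. By Proposition~\ref{prop:finish},
\[
 \Tmix(\eps)\le\tfrac12\log n+C_\eps a^{-1}\log(2+K).
\]
Lemma~\ref{lem:discrete} and the inequality $\sqrt{nT}\le n+T$ yield \eqref{eq:general}.
\end{proof}

\subsection{Crossing events: the first stage}

For the rest of this section, $A$ is a crossing event of order $m$ and $L$ is large. Note that $\frac12\log n=\log L$, and that $a$ is bounded below by (P1) and Harris's inequality.

\begin{proposition}\label{prop:first}
For every $\beta\in(0,1)$ there is $C=C(m,\beta)$ such that $D(\nu_{k+1}\|\mu)\le Cne^{-2k}$ for all integers $0\le k\le(1-\beta)\log L$.
\end{proposition}

\begin{proof}
Fix $b\in(0,\alpha/8]$ with $(1-\beta)(1+2b)<1$, and take $c\le1$ from Lemma~\ref{lem:arms}. Given $k$, choose powers of two $R\in[e^k,2e^k)$ and $\sigma=\sigma_k\in(\frac12R^{-3/4},R^{-3/4}]$. Put
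\[
 z_k=\frac{e^{2k}}n\,\E[Q_k+\sigma_k\Pi_k],\qquad\Theta_k=1+\sum_{j=0}^k(j+1)^2z_j .
\]
Since $\sigma_k$ is nonincreasing, $\E\,\Xi_k\le Cne^{-2k}\Theta_k$. By \eqref{eq:global}, it suffices to show that $\Theta_k$ is bounded. Always $z_k\le2e^{2k}$, so we may assume that $k$ exceeds a large constant.

Let $V$ be a dyadic square of side $R$ that meets $\Lambda$. Let $W=V^+\cap\Lambda$, fix a site $o\in V$, and put
\[
 \cT=\{t\in[k,k+1]:Y_t\in\mathcal A_R(o)\}.
\]
The annulus defining $\cT$ is disjoint from $W$, so $\cT$ is $\cF^W_0$-measurable. Suppose that a site of $V$ is pivotal for some $E_j$ in $X_t$. Then one of its closed arms reaches distance $L/(3m)>2R^{1+2b}$. By \eqref{eq:dom} this arm is also closed in $Y_t$, so $t\in\cT$.

Every site of $\Piv(X_t)$ is pivotal for some $E_j$. Let $N_V^{(j)}$ be the count from Proposition~\ref{prop:overlap} for $E_j$. Then, using Cauchy--Schwarz in $j$ for the first bound,
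\[
 Q_{V\cap\Lambda,k}\le m\sum_j\int_\cT\!\int_\cT N^{(j)}_V(X_r,X_t)\,dr\,dt,
 \qquad\Pi_{V\cap\Lambda,k}\le\sum_j\int_\cT N^{(j)}_V(X_t,X_t)\,dt.
\]
Condition on $\cF^W_0$. Apply Proposition~\ref{prop:overlap} with $\eta=c/4$, and then \eqref{eq:pair}. Since $|W|e^{-2k}\le36$, this gives
\[
 \E[N^{(j)}_V(X_r,X_t)\mid\cF^W_0]\le CR^{c/4}M_{|t-r|}\bigl(1+\cC(r)+\cC(t)\bigr).
\]
We have $\int_0^1M_s\,ds\le C\log R$ and $\sigma M_0\le1$. So, on the event that $\cT$ is $(R^{-c},\sigma)$-sparse, \eqref{eq:sparse} yields
\begin{align*}
 \E[Q_{V\cap\Lambda,k}+\sigma\Pi_{V\cap\Lambda,k}\mid\cF^W_0]
 &\le CR^{c/2}\int_\cT(1+\cC(t))\,dt\\
 &\le CR^{-c/2}\bigl(1+\E[\Xi_{W,k}\mid\cF^W_0]\bigr).
\end{align*}
The complementary event has probability $O(R^{-3})$ by Lemma~\ref{lem:arms}(ii), and on it the left side is at most $2R^2$.

Take expectations and sum over $V$. There are $O(ne^{-2k})$ squares, and each site lies in at most nine of the sets $W$. We obtain $z_k\le Ce^{-ck/2}\Theta_k$, and therefore
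\[
 \Theta_k\le\Theta_{k-1}+C(k+1)^2e^{-ck/2}\,\Theta_k .
\]
The coefficients of $\Theta_k$ on the right are summable, and they are below $1/2$ for large $k$. Hence $\Theta_k$ is bounded.
\end{proof}

\subsection{Crossing events: the last stage}

The remaining entropy is a small power of $L$. To obtain a window of constant order in continuous time, we need it to decay at essentially the free rate $2$. The use of the exploration below is an entropy version of the level-one bounds in \cite{OS,SS}.

\begin{proposition}\label{prop:last}
Let $N=L^{c_0/5}$, with $c_0$ from Lemma~\ref{lem:good}. Let $\nu$ be a probability measure with support $A$. Suppose that $\nu\le2e^N\mu$, and that $\nu\le2\nu_t$ for some $t\ge(1-c_0)\log L$. Then
\[
 D(\nu\|\mu)\le\Bigl(\frac12+\frac CN\Bigr)I(\nu)+C .
\]
\end{proposition}

\begin{proof}
Write $I=I(\nu)$. In this proof $X$ denotes a sample from $\nu$, and $S\subseteq\Lambda$ is an independent set of density $\theta=N^{-2}$. Let $\nu^S$, $\pi^S$ and $\mu^S$ be the measures $\nu$, $\pi$ and $\mu$ conditioned to agree with $X$ off $S$. Put $D_S=D(\nu^S\|\mu^S)$. Define $I_S$ as $I(\nu^S)$, using only the edges inside this section. Then $\E I_S=\theta I$. Writing $\nu_{S^c}$ for the marginal of $\nu$ off $S$, the chain rule gives
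\begin{equation}\label{eq:split}
 D(\nu\|\mu)=\E D_S+\E D(\nu_{S^c}\|\mu).
\end{equation}

\emph{Sections.} The density of $\nu_{S^c}$ at $X$ is at least $2e^{-N}$, except with probability at most $2e^{-N}$. Since $D_S\le n$, this exception contributes $O(ne^{-N})$ to the expectations below, which is negligible. Outside it, $\nu^S\le e^{2N}\mu^S$, and so $D_S\le2N$.

By Lemma~\ref{lem:good}, the pair $(S,X)$ satisfies \eqref{eq:good} except with probability at most $2N^{-5}$. When it does, apply Theorem~\ref{thm:FFP} in the section to $\sqrt v$, where $v=d\nu^S/d\pi^S$. Since $4\cE(\sqrt v,\sqrt v)\le\cE(v,\log v)$,
\begin{equation}\label{eq:hellinger}
 \pi^S\bigl((\sqrt v-1)^2\bigr)\le2\Var_{\pi^S}(\sqrt v)\le I_S/a_0 .
\end{equation}
We have $v\log v-v+1\le C(1+\log_+v)(\sqrt v-1)^2$. Hence $D_S\le\log(1/a_0)+CNI_S$ outside the two exceptional events, and
\begin{equation}\label{eq:high}
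 \E D_S\le C+CI/N .
\end{equation}

Next let $\delta_S=\max_i\nu^S(\mathcal B_i)$. Thin $S$ to a set $S'$ of density $N^{-5}=L^{-c_0}$. Since $\nu^S$ is a conditional average of $\nu^{S'}$, we have $\E\delta_S\le\E\delta_{S'}$. Lemma~\ref{lem:good} and \eqref{eq:hellinger} apply to $S'$ as well. With $v\le2+2(\sqrt v-1)^2$ and $\E I_{S'}=N^{-5}I$, they give
\begin{equation}\label{eq:posterior}
 \E\delta_S\le CN^{-5}(1+I).
\end{equation}

\emph{The marginal.} Let $h(y)$ be the relative entropy of a sign with mean $y$ with respect to a fair sign. Put $\phi(y)=y^2/2+y^4/6+y^6/10$. From the series $h(y)=\sum_{j\ge1}y^{2j}/(2j(2j-1))$ one checks that, on $[-1,1]$,
\[
 y^2/2\le h(y)\le\phi(y)\le\tfrac12\,y\operatorname{artanh}y .
\]
Moreover, $\phi$ is convex and $\sqrt\phi$ is Lipschitz on $[-1,1]$. For $i\in S$, let $y_i$ be the mean of $2X_i-1$ under $\nu^S$. Apply tensorization of entropy to $\nu_{S^c}$, and replace $S\cup\{i\}$ by $S$ in the $i$th term. This gives
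\begin{equation}\label{eq:tensor}
 \E D(\nu_{S^c}\|\mu)\le\frac{1-\theta}\theta\,\E\sum_{i\in S}h(y_i).
\end{equation}

Fix the section, and write $\E_S$ for expectation within it. Run the explorations for $E_1,\dots,E_m$ in turn, and let $\cR$ be the set of revealed sites. Split $y_i=y_i'+y_i''$, where
\[
 y_i'=\E_S\bigl[(2X_i-1)\one_{\{i\notin\cR\}}\bigr],\qquad
 y_i''=\E_S\bigl[(2X_i-1)\one_{\{i\in\cR\}}\bigr].
\]
The event $\{i\notin\cR\}$ does not depend on $X_i$, and it implies $X^{\oplus i}\in A$. Let $e_i$ be the conditional mean of $2X_i-1$ given all other bits. By Jensen's inequality,
\begin{equation}\label{eq:unrevealed}
 \sum_{i\in S}\phi(y_i')\le\frac12\sum_{i\in S}\E_S\bigl[\one_{\{X^{\oplus i}\in A\}}\,e_i\operatorname{artanh}e_i\bigr]=\frac12I_S .
\end{equation}

Let $\tilde e_i$ be the conditional mean of $2X_i-1$ just before $i$ is first revealed, so that $y_i''=\E_S[\tilde e_i\one_{\{i\in\cR\}}]$. The chain rule along the exploration gives $\E_S\sum_{i\in S\cap\cR}h(\tilde e_i)\le D_S$. If $i$ is revealed, then either $\mathcal B_i$ occurs or one of the chosen rows or columns passes within $\sqrt L$ of $i$. So each site is revealed with probability at most $\delta_S+CL^{-1/2}$. By Cauchy--Schwarz,
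\[
 \sum_{i\in S}(y_i'')^2\le2(\delta_S+CL^{-1/2})D_S .
\]
Using $D_S\le2N$ and \eqref{eq:posterior}, we conclude that
\begin{equation}\label{eq:revealed}
 \E\sum_{i\in S}(y_i'')^2\le CN^{-4}(1+I).
\end{equation}

Since $\sqrt\phi$ is Lipschitz, $h(y_i)\le(1+1/N)\phi(y_i')+CN(y_i'')^2$. Insert this in \eqref{eq:tensor}, and apply \eqref{eq:unrevealed} and \eqref{eq:revealed}:
\[
 \E D(\nu_{S^c}\|\mu)\le\Bigl(1+\frac1N\Bigr)\frac I2+\frac CN(1+I).
\]
Together with \eqref{eq:split} and \eqref{eq:high}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Enlarging $C_{m,\eps}$, we may assume that $L$ is large in terms of $m$ and $\eps$. Let $\beta=c_0/15$, so that $N=L^{3\beta}$, and let $t_1=\lfloor(1-\beta)\log L\rfloor+1$. By Proposition~\ref{prop:first},
\[
 D(\nu_{t_1}\|\mu)\le Cne^{-2t_1}\le CL^{2\beta}.
\]
As in \eqref{eq:finish}, the event $\{\frac{d\nu_{t_1}}{d\mu}(X_{t_1})\le e^N\}$ has probability $1-O(L^{-\beta})$. For $t\ge t_1$, let $\hat\nu_t$ be the law of $X_t$ conditioned on this event. Then $\hat\nu_t\le2\nu_t$ and $\hat\nu_t\le2e^N\mu$, and $D(\hat\nu_{t_1}\|\mu)\le Cne^{-2t_1}$.

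Proposition~\ref{prop:last} applies to $\hat\nu_t$ for all $t>t_1$. Since the entropy has derivative $-I(\hat\nu_t)$, we get
\[
 D(\hat\nu_t\|\mu)\le C+Cne^{-2t_1}e^{-(2-C/N)(t-t_1)} .
\]
At $t=\log L$ the right side is bounded, because $(\log L)/N\to0$. Also $\|\hat\nu_t-\nu_t\|_\TV=O(L^{-\beta})$. Now \eqref{eq:finish} gives $\Tmix(\eps)\le\log L+C_{m,\eps}$, and Lemma~\ref{lem:discrete} gives the upper bound. The lower bound follows from Proposition~\ref{prop:lower}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The next proposition is the argument of \cite[Proposition~7.1]{CP}, with the central limit theorem in place of Chebyshev's inequality. It shows that the window in Theorem~\ref{thm:crossing} cannot be $o(n)$.

\begin{proposition}\label{prop:lower}
For every $c>0$ there is a strictly positive function $f$ on $\mathbb R$, with $f(s)\to1$ as $s\to-\infty$, such that every sequence of increasing sets with $a\ge c$ satisfies
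\[
 \liminf_{n\to\infty}d\bigl(\lfloor\tfrac12n\log n+sn\rfloor\bigr)\ge f(s).
\]
\end{proposition}

\begin{proof}
Let $\Sigma(x)=\sum_i(2x_i-1)$, and start from the all-one configuration. The censored walk dominates the free walk with the same start. At the given time, the number of coordinates never updated is $(e^{-s}+o(1))\sqrt n$ in probability. So $\Sigma/\sqrt n$ converges in law to $N(e^{-s},1)$ for the free walk. Since $\pi\le\mu/c$, we may take
\[
 f(s)=\sup_y\bigl\{\Psi(y-e^{-s})-\Psi(y)/c\bigr\},
\]
where $\Psi$ is the upper tail of the standard normal law. This is positive because $\Psi(y-e^{-s})/\Psi(y)\to\infty$ as $y\to\infty$. Choosing $y=e^{-s}/2$ gives the limit as $s\to-\infty$.
\end{proof}

The second term in \eqref{eq:general} cannot be replaced by $o(n\log n)$ for all dense sets. Let $n=2h$ and
\[
 A=\bigl\{(y,z)\in\{0,1\}^h\times\{0,1\}^h:\ \Sigma(y)>0\ \text{ or }\ z=1^h\bigr\},
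\]
so that $a\to1/2$. Start from $(0^h,1^h)$. Until $\Sigma(y)$ becomes positive, $z$ is frozen and $y$ moves freely. For the free walk, $(1-1/n)^{-t}\Sigma(y_t)$ is a martingale started at $-h$, with variance at most $h(1-1/n)^{-2t}$. Fix $\eta\in(0,1/2)$ and let $t=\lfloor(\frac12-\eta)n\log n\rfloor$. By Doob's inequality, $z$ is still frozen at time $t$ with high probability. Comparison with a free walk over the next $t$ steps shows that $\Sigma(z_{2t})/\sqrt n\to\infty$ in probability. Hence $\tmix(\eps)\ge(1-o(1))\,n\log n$ for this set.

Two questions remain open here. The condition $\kappa\le n^{o(1)}$ is sufficient in Question~\ref{q:main} at fixed density, but we do not claim that it is necessary. We also do not determine the limit profile within the window of Theorem~\ref{thm:crossing}.

\end{document}
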